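\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Zt}{\mathbb Z/2}
\newcommand{\M}{\mathbb M}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hbb}{H^{\bullet,\bullet}}
\newcommand{\Het}{H_{\text{\rm\'et}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sgn}{sgn}
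\DeclareMathOperator{\res}{res}

\title[Motivic cohomology of orthogonal Grassmannians]{Motivic cohomology of orthogonal Grassmannians and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the mod 2 motive and the motivic cohomology ring of every Grassmannian, and every flag variety, of nondegenerate subspaces of a split quadratic form, over any field of characteristic not 2. The weights are counted by two-row Macdonald polynomials, and the ring for complete flags is a deformation of a Garsia--Haiman ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $V$ carries a nondegenerate quadratic form, the $k$-planes on which the form stays nondegenerate make up a variety $\OGr_k(V)$. We want to know its mod 2 motivic cohomology. This question lies behind the study of $C_2$-equivariant Grassmannians. For a real form of signature $(a,b)$, the complex points of $\OGr_k(V)$ have the equivariant homotopy type of $\Gr_k(\R^{a+b,b})$. Dugger \cite{Du} computed the $RO(C_2)$-graded cohomology of the infinite Grassmannians as a topological model of the motivic problem for split forms. He left open both that problem and the case of finite Grassmannians, and Hogle \cite{Ho1} then computed two finite families on the topological side.

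In this paper we solve the motivic problem for all finite Grassmannians of split forms, and for all the corresponding flag varieties. In topology one starts from the freeness theorem of Kronholm \cite{Kr,HM}, but nothing of that kind is available here. Our varieties are built from Tate motives, and such varieties can have torsion in their cohomology. We show that torsion occurs only in a bounded range of bidegrees. We then use a torus action to push any supposed torsion out of that range.

Throughout, $F$ is a field of characteristic not 2, and cohomology has $\Zt$ coefficients. Put
\[a=\lceil n/2\rceil,\qquad b=\lfloor n/2\rfloor,\qquad V_n=\langle1\rangle^{a}\perp\langle-1\rangle^{b}.\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_r)$ of $n$, let $X_\alpha$ be the variety of orthogonal decompositions
\[V_n=U_1\perp\dots\perp U_r,\qquad \dim U_i=\alpha_i.\]
Thus $X_\alpha=O_n/(O_{\alpha_1}\times\dots\times O_{\alpha_r})$ and $X_{(k,n-k)}=\OGr_k(V_n)$. We call $X_{1^n}$ the \textbf{frame variety}. Grouping consecutive lines into \textbf{blocks} of sizes $\alpha_1,\dots,\alpha_r$ gives a map $X_{1^n}\to X_\alpha$. Let $\Sigma_\alpha\subseteq\Sigma_n$ be the group of permutations preserving each block, and let $\alpha!$ be its order.

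\subsection{Preliminaries}

We write $M(X)$ for the Voevodsky motive of a smooth variety with $\Zt$ coefficients, so that $H^{p,w}(X)=\Hom(M(X),\Zt(w)[p])$. We freely use homotopy invariance, the projective bundle formula and Gysin triangles \cite{MVW}. Passing to the perfect closure of $F$ changes none of this \cite{CD}.

By Voevodsky's theorem \cite{V2}, the ground ring is
\[\M=\Hbb(\operatorname{Spec}F)=(K^M_*(F)/2)[\tau],\]
with $\tau$ in bidegree $(0,1)$. The class of $-1$ is $\rho\in\M^{1,1}$. There is a \textbf{forgetful map}
\[\psi:H^{p,w}(X)\to\Het^p(X),\]
which sends $\tau$ to $1$ and is an isomorphism for $w\ge p$. We call $w$ the \textbf{weight} of a class and $2w-p$ its \textbf{excess}. Chern classes have excess $0$, the class $\tau$ has excess $2$, and a smooth variety has no classes of negative excess.

A line bundle with a nondegenerate form has a class $x\in H^{1,1}$, which records the square class of the form, and a Chern class $y\in H^{2,1}$. These satisfy $x^2=\rho x+\tau y$ \cite[Theorem 6.10]{V1}. The $n$ lines on the frame variety give classes $x_1,\dots,x_n$ and $y_1,\dots,y_n$, and we let $\Sigma_n$ permute the two sets of variables simultaneously.

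\subsection{Warning}
The name ``orthogonal Grassmannian'' is also given to the projective variety of \emph{isotropic} subspaces. We use it in the sense of \cite{Du,ST}. In particular $X_\alpha$ is affine, being the closed subvariety of $\End(V_n)^r$ that consists of complete systems of self-adjoint orthogonal idempotents of the given ranks.

\subsection{Formulas}

Dugger and Isaksen \cite{DI} computed the cohomology of $\OGr_1(V_n)$, over fields in which every element is a square. It is free on $1,x,y,xy,y^2,\dots$, with one generator in each bidegree $(i,\lceil i/2\rceil)$ for $0\le i<n$. At the other extreme, Yagita \cite{Ya} computed the cohomology of the infinite Grassmannian $BO_k$ over $\C$. It is free as well, whereas that of $BSO_{2m}$ has $\tau$-torsion for $m\geq2$ \cite{Ya,HN}. We know of no earlier computation for finite Grassmannians with $1<k<n-1$.

Consider pairs of words $u=u_1\dots u_b$ and $v=v_1\dots v_a$ which together contain $\alpha_i$ copies of the letter $i$. Let $\inv(u)$ and $\inv(v)$ count inversions as usual, and set
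\begin{align*}
\maj(u,v)&=\#\{c:u_c>v_c\},\\
\inv(u,v)&=\inv(u)+\inv(v)+\#\{c'<c:u_c>v_{c'}\}-\sum_{c\,:\,u_c>v_c}(b-c).
\end{align*}
By the formula of Haglund, Haiman and Loehr \cite{HHL}, the polynomial
\[\tilde H_{n,\alpha}(q,t)=\sum_{(u,v)}q^{\inv(u,v)}t^{\maj(u,v)}\]
is the coefficient of $z^\alpha$ in the modified Macdonald polynomial $\tilde H_{(a,b)}(z;q,t)$.

\begin{thm}\label{additive}
For every $F$, $n$ and $\alpha$, there is an isomorphism
\[M(X_\alpha)\cong\bigoplus_i\Zt(w_i)[p_i],\qquad\text{where}\qquad
\sum_i q^{p_i-w_i}t^{2w_i-p_i}=\tilde H_{n,\alpha}(q,t).\]
\end{thm}

So $\Hbb(X_\alpha)$ is a free $\M$-module, and its generators in bidegree $(p,w)$ are counted by the pairs with $\inv=p-w$ and $\maj=2w-p$. Table \ref{chart} shows an example. The single generator in bidegree $(4,3)$ there comes from $(u,v)=(212,121)$.

\begin{table}[h]
\begin{tabular}{c|cccccccccc}
5&&&&&&&&&&1\\
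4&&&&&&&1&2&1&\\
3&&&&1&1&3&2&&&\\
2&&&1&2&2&&&&&\\
1&&1&1&&&&&&&\\
0&1&&&&&&&&&\\
\hline
$w\,/\,p$&0&1&2&3&4&5&6&7&8&9
\end{tabular}
\medskip
\caption{Rank chart for $\Hbb(\OGr_3(V_6))$.}\label{chart}
\end{table}

We also find the ring structure. Write $e_i$ for the elementary symmetric polynomials.

\begin{thm}\label{ring}
The ring $\Hbb(X_\alpha)$ injects into $\Hbb(X_{1^n})$, and its image consists of the $\Sigma_\alpha$-invariant polynomials in the $x_i$ and $y_i$ over $\M$. Explicitly, it is the image of the map
\[\M[x,y]^{\Sigma_\alpha}\longrightarrow
\M[\tau^{-1}][x_1,\dots,x_n]\Big/\Big(e_i(x)-\tbinom bi\rho^i:1\le i\le n\Big)\]
given by $y_i\mapsto\tau^{-1}(x_i^2+\rho x_i)$.
\end{thm}

There is a ring-theoretic reason for the Macdonald polynomials. Let
\[\mathbf m=1\cdot x_2\cdot y_3\cdot x_4y_4\cdot y_5^2\cdot x_6y_6^2\cdots\qquad(n\text{ factors}),\]
a monomial of $x$-degree $b$. For a field $K$ and $f\in K[x,y]$, let $\varepsilon(f)$ be the sum over $g\in\Sigma_n$ of $\sgn(g)$ times the coefficient of $g\mathbf m$ in $f$. The \textbf{Garsia--Haiman ring} of the shape $(a,b)$ is
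\[R_K=K[x,y]\big/\{f:\varepsilon(ff')=0\text{ for all }f'\}.\]
In characteristic zero this is the usual quotient by the annihilator of the alternant of $\mathbf m$. It is then the regular representation of $\Sigma_n$, and its bigraded Frobenius series is $\tilde H_{(a,b)}(z;q,t)$, with $t$ marking $x$-degree and $q$ marking $y$-degree \cite{GH,Ha}.

\begin{thm}\label{garsiahaiman}
The classes $x_i$ and $y_i$ give an isomorphism of rings
\[\Hbb(X_{1^n})\otimes_{\M}\Zt\cong R_{\Zt}.\]
Under it, $\Hbb(X_\alpha)\otimes_\M\Zt$ is the image of $\Zt[x,y]^{\Sigma_\alpha}$.
\end{thm}

These theorems are proved in Section \ref{fields}. In Section \ref{real} we return to topology, where they give the Bredon cohomology of $\Gr_k(\R^{n,\lfloor n/2\rfloor})$ for all $k$ and $n$.

\subsection{Comment}
Several of our tools are adapted from earlier work. Stratifying by isotropic lines follows \cite{MRV,Ya}. Section \ref{dominoes} uses the orbit method of Garsia and Haiman \cite{GH} and the preference order of Garsia and Procesi \cite{GP}. Assaf and Garsia \cite{AG} used these to construct a rational basis of the two-column Garsia--Haiman modules. We need a basis that works in characteristic 2 and is compatible with $\Sigma_\alpha$, so we construct one here. The argument of Section \ref{torsion} is modeled on the acyclicity lemma of Peskine and Szpiro \cite{PS}.

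\subsection{Note}
We treat only split forms, which are the forms in Dugger's problem, and only $\Zt$ coefficients.

\section{Background on the varieties $X_\alpha$}

Two small examples show how the weights arise. We also record two general facts for later use.

\subsection{Worked Example I}\label{we1}
The hyperbolic plane $V_2$ has two isotropic lines, so $X_{(1,1)}=\PP^1\setminus\{0,\infty\}=\Gm$. In suitable coordinates the line at $\lambda\in\Gm$ has a generator on which the form takes the value $\lambda$. Hence $x_1$ is the class of the coordinate function, and the classes $1$ and $x_1$ give
\[M(X_{(1,1)})\cong\Zt\oplus\Zt(1)[1].\]
This agrees with $\tilde H_{2,(1,1)}=1+t$.

\subsection{\'Etale cohomology}
Let $\cV$ be a nondegenerate quadratic bundle of rank $n$ over a smooth connected base $B$, and form $X_\alpha(\cV)$ fiberwise. The \'etale cohomology of the bundle of nondegenerate lines in $\cV$ is free over $\Het^*(B)$ on $1,x,\dots,x^{n-1}$, and there are Stiefel--Whitney classes $w_i(\cV)$ satisfying the Whitney formula (see \cite{EKV}). The next lemma follows just as it does for real vector bundles.

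\begin{lem}\label{etale}
We have $\Het^*(X_{1^n}(\cV))=\Het^*(B)[x]/(e_i(x)-w_i(\cV))$. Pullback identifies $\Het^*(X_\alpha(\cV))$ with the image of the $\Sigma_\alpha$-invariant polynomials.

Suppose $n!$ homogeneous polynomials give a basis of $\Zt[x]/(e_1,\dots,e_n)$, and $n!/\alpha!$ of them are $\Sigma_\alpha$-invariant. Then they are a basis for the first ring over $\Het^*(B)$, and the invariant ones are a basis for the second.
\end{lem}

\begin{proof}
Splitting off one line at a time shows that the first ring is free on the monomials $\prod x_i^{k_i}$ with $k_i\le n-i$. So is the displayed quotient, and the Whitney formula gives the relations.

Likewise the first ring is free over $\Het^*(X_\alpha(\cV))$ on a set of monomials containing $1$. The same monomials span it over the invariant polynomials. The invariant polynomials come from $X_\alpha(\cV)$, being polynomials in the classes $w_j(U_i)$, and so the two subrings agree. The last claim follows from the graded Nakayama lemma, since $\Zt[x]^{\Sigma_\alpha}/(e_1,\dots,e_n)$ has dimension $n!/\alpha!$.
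\end{proof}

\subsection{Worked Example II}
Take $n=3$ and $F$ algebraically closed. In the \'etale cohomology of the frame variety, the relations $e_1=e_2=0$ give $x_1x_2=x_3^2$. So the class $x_1x_2$, which appears to need weight $2$, is also the image of the class $y_3$ of weight $1$. The generators turn out to be $1$, $x_1$, $x_2$, $y_1$, $y_2$ and $x_1y_2$, for a total of $1+2t+2q+qt$.

This leaves two jobs in general. We must choose an \'etale basis of the least possible weights, and we must show that $\psi$ has no kernel.

\subsection{Deleting a quadric}
Let $\cC_d$ be the smallest class of motives that is closed under extensions and direct summands, and contains $\Zt(w)[2w-d']$ for all $w\ge0$ and $d'\le d$. By the Gysin triangle, a smooth variety has its motive in $\cC_d$ if it has a filtration by closed subsets whose strata are smooth and have their motives in $\cC_d$.

\begin{lem}\label{tate}
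The motive $M(X_\alpha)$ lies in $\cC_b$.
\end{lem}

\begin{proof}
We use induction on $b$, the case $b=0$ being a point. Suppose $\alpha_i\ge2$. Let $\alpha'$ be obtained by replacing $\alpha_i$ with the two parts $(\alpha_i-1,1)$, and let $\alpha''$ be obtained by replacing it with $\alpha_i-2$. The projective bundle $\PP(U_i)$ over $X_\alpha$ contains the smooth quadric bundle $Q$ of isotropic lines, with complement $X_{\alpha'}$.

The variety $Q$ maps to the quadric of isotropic lines $e\subset V_n$. A hyperbolic basis stratifies this quadric by affine spaces, on each of which $e$ pairs nontrivially with some fixed isotropic basis vector $v$. Over such a cell,
\[e^\perp/e\cong\langle e,v\rangle^\perp\cong v^\perp/v\cong V_{n-2}.\]
A decomposition with $e\subset U_i$ amounts to a decomposition of $e^\perp/e$ of type $\alpha''$, together with lifts to $e^\perp$ of its summands other than the $i$th. So the part of $Q$ over a cell is a vector bundle over the product of that cell with $X_{\alpha''}$. By induction $M(Q)\in\cC_{b-1}$, and hence both $M(Q)(1)[2]$ and $M(Q)(1)[1]$ lie in $\cC_b$.

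The Gysin triangle
\[M(X_{\alpha'})\to M(\PP(U_i))\to M(Q)(1)[2]\]
and the projective bundle formula now show that $M(X_{\alpha'})\in\cC_b$ if and only if $M(X_\alpha)\in\cC_b$. Such moves connect every composition of $n$ to $1^n$, and $X_{(n)}$ is a point.
\end{proof}

\section{Marked Dominoes}\label{dominoes}

This section is purely algebraic, and it does the first of our two jobs. Let $K$ be any field. Call $f\in K[x,y]$ \textbf{multilinear} if it has degree at most one in each $x_i$, and let $\hat f\in K[x]$ be the result of substituting $y_i=x_i^2$.

The coinvariant algebra $C=K[x]/(e_1,\dots,e_n)$ is a Poincar\'e duality algebra with top degree $\binom n2$. Its integral $\int$ takes the value $\sgn(g)$ on the monomial $g\hat{\mathbf m}$ and vanishes on all other monomials. Since $\hat{\mathbf m}=x_2x_3^2\cdots x_n^{n-1}$ has exactly $b$ odd exponents, bihomogeneous multilinear polynomials $f$ and $f'$ of $x$-degrees $d$ and $d'$ satisfy
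\begin{equation}\label{pairing}
\int\hat f\hat f'=\begin{cases}0&d+d'<b\\ \varepsilon(ff')&d+d'=b.\end{cases}
\end{equation}

\begin{defn}
Take columns $1,\dots,b$, called \textbf{dominoes}, with two places each. If $n$ is odd, add a column $0$ with one place. A \textbf{filling} is a pair $\sigma=(\pi,D)$, where $\pi$ assigns the labels $1,\dots,n$ to columns so that each column is exactly full, and $D$ is a set of dominoes. The smaller label in each domino of $D$ is \textbf{marked}, and $S$ denotes the set of marked labels.
\end{defn}

There are $n!$ fillings. We \textbf{read} a filling by taking the marked labels in increasing order and then the unmarked labels in increasing order. Each label $i$ has a ranked list of \textbf{choices}.
\begin{itemize}
\item If $i$ is marked, its choices are the dominoes of $D$ that hold no smaller marked label. They are ranked by increasing column number.
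\item If $i$ is unmarked, its choices are the columns that are not filled up by labels less than $i$, omitting the dominoes of $D$ whose marked label exceeds $i$. Dominoes with no label less than $i$ are ranked first, and ties are broken by increasing column number.
\end{itemize}
This list contains $\pi(i)$. It depends only on $D$, on $S$, and on the columns of the labels read before $i$. Let $P_i$ be the set of choices ranked ahead of $\pi(i)$, and put
\[d_\sigma=|D|,\qquad
m_\sigma=\#\{1\le c<c'\le b:c\notin D,\ c'\in D\}+\sum_{i=1}^n|P_i|.\]

We order the fillings by the following rules, using each to break the ties left by those before it.
\begin{enumerate}
\item Larger $|D|$ comes first.
\item Sets $D$, written in increasing order, are compared lexicographically.
\item Sets $S$ with larger sum come first, with a fixed arbitrary order on sets of equal sum.
\item At the first label read on which two fillings differ, the higher-ranked choice comes first.
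\end{enumerate}

The group $\Sigma_\alpha$ acts on fillings by permuting labels. Call an orbit \textbf{admissible} if each domino of $D$ holds labels from two different blocks. Let $\cI_\alpha$ consist of the earliest filling in each admissible orbit. Admissible orbits correspond to the ways of writing block numbers in the $n$ places, with $D$ recording which dominoes have the larger number on top. So $|\cI_\alpha|=n!/\alpha!$.

\subsection{Example}\label{ex22}
Let $\alpha=(2,2)$, and write $\pi$ as a word. The set $\cI_\alpha$ is as follows.
\[\begin{array}{c|cccccc}
\pi&1212&1122&2211&2112&1212&1212\\
D&\emptyset&\emptyset&\emptyset&\{1\}&\{2\}&\{1,2\}\\
\hline
q^{m_\sigma}t^{d_\sigma}&1&q&q^2&t&qt&t^2
\end{array}\]

\begin{prop}\label{basis}
For each $\alpha$ there are multilinear polynomials $f_\sigma\in K[x,y]$, one for each filling, such that
\begin{enumerate}
\item[$(i)$] $f_\sigma$ is bihomogeneous of $x$-degree $d_\sigma$ and $y$-degree $m_\sigma$, and is $\Sigma_\alpha$-invariant when $\sigma\in\cI_\alpha$;
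\item[$(ii)$] the $\hat f_\sigma$ are a basis of $C$;
\item[$(iii)$] the $f_\sigma$ are linearly independent in $R_K$.
\end{enumerate}
\end{prop}

We need two lemmas. The first lets us control degrees by counting.

\begin{lem}\label{average}
Over all fillings, the average of $d_\sigma$ is $b/2$, and the average of $2m_\sigma+d_\sigma$ is $\frac12\binom n2$.
\end{lem}

\begin{proof}
The first claim is clear. The number $m_\sigma$ is a sum of contributions from pairs of columns. For a uniformly random filling, a pair of dominoes $c<c'$ contributes $1$ for each of the following events.
\begin{itemize}
\item We have $c\notin D$ and $c'\in D$. This has probability $\frac14$.
\item Both lie in $D$, and the smallest of their four labels is in $c'$. This has probability $\frac18$.
\item Neither lies in $D$, and the smallest label is in $c'$. This has probability $\frac18$.
\item One holds the two smallest labels, and the other is not in $D$. This has probability $\frac13\cdot\frac12$.
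\item The two smallest labels are in different dominoes, and the third is in $c'$. This has probability $\frac23\cdot\frac12$.
\end{itemize}
These probabilities add up to $1$.

The pair consisting of column $0$ and a domino $c$ contributes in two cases. Either column $0$ holds the smallest of the three labels and $c\notin D$, or $c$ holds the two smallest labels. The probabilities are $\frac16$ and $\frac13$, which add up to $\frac12$.

Hence the average of $2m_\sigma+d_\sigma$ is $b(b-1)+(a-b)b+\frac b2=\frac12\binom n2$.
\end{proof}

The second lemma is a symmetric form of Newton interpolation. Assign distinct scalars $\beta_c$ to the columns.

\begin{lem}\label{newton}
Let $P_1\subseteq\dots\subseteq P_k$ be sets of columns, and let $c_1,\dots,c_k$ be columns with $c_i\notin P_i$. There is a symmetric polynomial $h(y_1,\dots,y_k)$ of degree at most $\sum|P_i|$ which is nonzero at $(\beta_{c_1},\dots,\beta_{c_k})$, and which vanishes at every point of the form
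\[(\beta_{c_1},\dots,\beta_{c_{i-1}},\beta_c,*,\dots,*)\qquad\text{with }c\in P_i.\]
\end{lem}

\begin{proof}
By induction on $k$, choose $h'(y_2,\dots,y_k)$ for the sets $P_i\setminus P_1$ with $i\ge2$. We have
\[e_j(\beta,y_2,\dots,y_k)=e_j(y_2,\dots,y_k)+\beta e_{j-1}(y_2,\dots,y_k).\]
So there is a symmetric polynomial $h''(y_1,\dots,y_k)$ of no greater degree that restricts to $h'$ at $y_1=\beta_{c_1}$. Take
\[h=h''\prod_{c\in P_1}\prod_{j=1}^k(y_j-\beta_c).\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
Assume at first that $K$ is infinite. Choose the $\beta_c$ so that $\beta_0=0$ and the others are nonzero. Let $C'$ be the quotient of $K[x]$ by the coefficients of the identity
\[\prod_{i=1}^n(Z-x_i)=Z^{a-b}\prod_{c=1}^b(Z^2-\beta_c).\]
It is filtered by degree, with associated graded ring $C$.

Each $\pi$ defines a homomorphism $C'\to K[\xi_1,\dots,\xi_b]/(\xi_c^2-\beta_c)$. It sends $x_i$ to $\xi_c$ if $i$ is the smaller label in domino $c$, to $-\xi_c$ if $i$ is the larger one, and to $0$ if $\pi(i)=0$. In every case $x_i^2\mapsto\beta_{\pi(i)}$. For $\sigma=(\pi,D)$, let $\lambda_\sigma:C'\to K$ be this map followed by taking the coefficient of $\prod_{c\in D}\xi_c$.

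\medskip\noindent\emph{Construction.}
Let $\sigma\in\cI_\alpha$. By admissibility, the marked set of $g\sigma$ is $gS$ for every $g\in\Sigma_\alpha$. So by rule (3), the marked labels in each block are the largest labels of that block. Thus $S$ cuts each block into two intervals, possibly empty, which we call \textbf{segments}.

Suppose $i$ and $i+1$ lie in the same segment. Then $\pi(i+1)\notin P_i$, since otherwise exchanging the two labels would give an earlier filling. In passing from $i$ to $i+1$ no new choice appears, and the only column whose status changes is $\pi(i)$, which is demoted or removed. It follows that $P_i\subseteq P_{i+1}$.

So Lemma \ref{newton} gives a symmetric polynomial for each segment. Let $h_1$ be the product of these. Apply the lemma once more, to the variables $y_i$ with $i\in S$, the elements $c_1<c_2<\cdots$ of $D$, and the sets $\{c:1\le c<c_i,\ c\notin D\}$. This gives a symmetric polynomial $h_0$ in those variables. It is nonzero at $(\beta_c)_{c\in D}$, and it vanishes at $(\beta_c)_{c\in D'}$ for every lexicographically earlier set $D'$ of the same size. Define
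\[\varphi_\sigma=\sum_g g\Big(h_0h_1\prod_{i\in S}x_i\Big),\]
where $g$ runs over the cosets in $\Sigma_\alpha$ of the stabilizer of $S$. This polynomial is multilinear and $\Sigma_\alpha$-invariant, of $x$-degree $d_\sigma$ and of $y$-degree at most $m_\sigma$.

For $\sigma\notin\cI_\alpha$, define $\varphi_\sigma$ by the same construction for the composition $1^n$, whose set $\cI_{1^n}$ contains every filling.

\medskip\noindent\emph{Triangularity.}
Let $\sigma'=(\pi',D')$ be a filling no later than $\sigma$, with marked set $S'$. Suppose the term of $\varphi_\sigma$ indexed by $g$ contributes to $\lambda_{\sigma'}(\hat\varphi_\sigma)$.

Since $|D'|\ge|S|$, the map $\pi'$ must carry $gS$ bijectively onto $D'$. The factor $gh_0$ and rule (2) then force $D'=D$. Now
\[\textstyle\sum S'\le\sum gS\le\sum S,\]
while rule (3) gives $\sum S'\ge\sum S$. Hence $S'=gS=S$, and only the identity coset contributes. If $\pi'\ne\pi$, then by rule (4) the first label $i$ read on which they differ has $\pi'(i)\in P_i$, and so $h_1$ vanishes.

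Therefore $\lambda_{\sigma'}(\hat\varphi_\sigma)$ is zero for $\sigma'$ earlier than $\sigma$, and it is nonzero for $\sigma'=\sigma$. So the $\hat\varphi_\sigma$ are a basis of $C'$.

\medskip\noindent\emph{Leading terms.}
For each $p$, the number of fillings with $2m_\sigma+d_\sigma\le p$ is therefore at most $\dim C^{\le p}$. By Lemma \ref{average} and Poincar\'e duality, the numbers $2m_\sigma+d_\sigma$ have the same sum as the degrees of a homogeneous basis of $C$. So equality holds for every $p$. The components $f_\sigma$ of $\varphi_\sigma$ in $y$-degree $m_\sigma$ then satisfy $(i)$ and $(ii)$.

Each $f_\sigma$ is a linear combination of multilinear monomials, or of their $\Sigma_\alpha$-orbit sums if $\sigma\in\cI_\alpha$. Expanding a determinant shows that each may be replaced by one such term without losing $(ii)$. These terms are defined over the prime field, so $(i)$ and $(ii)$ hold for finite $K$ too.

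\medskip\noindent\emph{Independence in $R_K$.}
The matrix $(\int\hat f_\sigma\hat f_{\sigma'})$ is nonsingular. By \eqref{pairing}, a nonzero term of its determinant uses only entries with $d_\sigma+d_{\sigma'}\ge b$. Since the average of $d_\sigma$ is $b/2$, it uses only entries with $d_\sigma+d_{\sigma'}=b$. The determinant is thus equal to that of $(\varepsilon(f_\sigma f_{\sigma'}))$, which proves $(iii)$.
\end{proof}

\begin{cor}\label{macdonald}
We have $\sum_{\sigma\in\cI_\alpha}q^{m_\sigma}t^{d_\sigma}=\tilde H_{n,\alpha}(q,t)$.
\end{cor}

\begin{proof}
Take $K=\mathbb Q$. Since $R_{\mathbb Q}$ is the regular representation, the $f_\sigma$ with $\sigma\in\cI_\alpha$ are a basis of its $\Sigma_\alpha$-invariants. The Hilbert series of these invariants is the coefficient of $z^\alpha$ in the Frobenius series.
\end{proof}

From now on $K=\Zt$. We regard $f_\sigma$ as a motivic class on the frame variety. It has excess $d_\sigma$ and bidegree
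\[(p_\sigma,w_\sigma)=(2m_\sigma+d_\sigma,\ m_\sigma+d_\sigma).\]

\section{A theorem restricting $\tau$-torsion}\label{torsion}

In this section $F$ is algebraically closed, so that $\M=\Zt[\tau]$ and $\psi(f_\sigma)=\hat f_\sigma$.

Write $V_n$ as the sum of $b$ hyperbolic planes and a space of dimension $a-b$. The torus $T=\Gm^b$ acts on the $c$th plane by characters $\chi_c^{\pm1}$, and so it acts on $X_\alpha$. For a torus of rank $j$, equivariant cohomology in each bidegree means the cohomology of the Borel construction over $(\PP^\ell)^j$, for $\ell$ large. It is a module over
\[\Lambda=\Zt[s_1,\dots,s_b],\qquad s_c=c_1(\chi_c),\]
whenever the torus lies in $T$.

Put $T_b=T$. For $2\le j<b$, let $T_j\subset T$ be the subtorus of rank $j$ on which $\chi_j=\dots=\chi_b$. Let $\Lambda_j$ be the corresponding quotient of $\Lambda$, and let $J\subset\Lambda$ be the ideal generated by the sums $s_c+s_{c'}$. For these values of $j$, including $j=b$, define
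\[H_j^{(d)}=\bigoplus_wH_{T_j}^{2w-d,w}(X_\alpha),\]
the module of classes of excess $d$.

By Lemma \ref{etale}, the $T_j$-equivariant \'etale cohomology $E_j$ of $X_\alpha$ is free over $\Lambda_j$ on the $\hat f_\sigma$ with $\sigma\in\cI_\alpha$. Let $N_j^{(d)}\subseteq E_j$ be the span of those with $d_\sigma\le d$ and $d_\sigma\equiv d\pmod 2$.

\begin{thm}\label{equivariant}
For every $d$, the map $\psi$ carries $H_b^{(d)}$ isomorphically onto $N_b^{(d)}$. Consequently $\Hbb_T(X_\alpha)$ is free over $\Lambda[\tau]$ on lifts of the $\hat f_\sigma$ with $\sigma\in\cI_\alpha$, in bidegrees $(p_\sigma,w_\sigma)$. Forgetting the action, these classes give an isomorphism
\[M(X_\alpha)\cong\bigoplus_{\sigma\in\cI_\alpha}\Zt(w_\sigma)[p_\sigma].\]
\end{thm}

We argue by induction on $n$, so \emph{for the rest of this section we assume the theorem for all smaller $n$}. The proof takes four lemmas. The first says that nothing can go wrong in high excess.

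\begin{lem}\label{range}
The map $\tau:H_j^{(d)}\to H_j^{(d+2)}$ is injective for $d\ge b-2$ and surjective for $d\ge b-1$.
\end{lem}

The next two say that nothing can go wrong away from the ideal $J$. Elements of $\Lambda$ have excess zero, so localizing preserves the grading by excess.

\begin{lem}\label{localize}
Let $\fp\subset\Lambda$ be a prime with $\fp=0$ or $J\not\subseteq\fp$. Then $\Hbb_T(X_\alpha)_\fp$ is free over $\Lambda_\fp[\tau]$ on elements that are homogeneous in excess. For $\fp=0$, the number of basis elements of excess $d$ is $\#\{\sigma\in\cI_\alpha:d_\sigma=d\}$.
\end{lem}

\begin{lem}\label{support}
We have $\psi(H_j^{(d)})\subseteq N_j^{(d)}$. Let $\cK_j^{(d)}$ and $\cQ_j^{(d)}$ be the kernel and cokernel of $\psi:H_j^{(d)}\to N_j^{(d)}$. Every element of these two modules is killed by a power of $J$.
\end{lem}

The last says that any failure moves to higher excess when the torus shrinks.

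\begin{lem}\label{shift}
Let $3\le j\le b$. If $\cQ_j^{(d)}\ne0$ or $\cK_j^{(d-1)}\ne0$, then $\cK_{j-1}^{(d)}\ne0$.
\end{lem}

The proofs of the lemmas come first. For $3\le j\le b$, the subtorus $T_{j-1}$ is the kernel of $\chi_{j-1}\chi_j^{-1}$ on $T_j$. So with $u=s_{j-1}+s_j$ there is a Gysin sequence
\begin{equation}\label{gysin}
H_j^{(d)}\xrightarrow{\ u\ }H_j^{(d)}\xrightarrow{\res}H_{j-1}^{(d)}\xrightarrow{\ \partial\ }H_j^{(d-1)}\xrightarrow{\ u\ }H_j^{(d-1)}.
\end{equation}
On the \'etale side, $u$ is injective on $E_j$, and $N_{j-1}^{(d)}=N_j^{(d)}/uN_j^{(d)}$.

\begin{proof}[Proof of Lemma \ref{range}]
The Borel construction is stratified by products of $X_\alpha$ with affine spaces. By Lemma \ref{tate}, its motive lies in $\cC_b$.

Let $\bar H^{\bullet,\bullet}$ denote cohomology with coefficients in the cone of $\tau$, indexed so that there is an exact sequence
\[\bar H^{p-1,w+1}\to H^{p,w}\xrightarrow{\ \tau\ }H^{p,w+1}\to\bar H^{p,w+1}.\]
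For the motive $\Zt(w)[2w-d']$, the group $\bar H^{\bullet,\bullet}$ is one copy of $\Zt$, in excess $d'$. So $\bar H^{\bullet,\bullet}$ vanishes in excess greater than $b$ for every motive in $\cC_b$. If $2w-p=d$, the outer terms of the sequence have excess $d+3$ and $d+2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{localize}]
Let $A\subseteq\{\pm1\}^b\subset T$ be the common kernel of the characters $\chi$ with $c_1(\chi)\in\fp$. A character of $T$ is nontrivial on $A$ exactly when its Chern class is not in $\fp$.

Since $X_\alpha$ is affine, the complement of the smooth fixed locus $X_\alpha^A$ is covered by finitely many open sets $\{h\ne0\}$, where $h$ is a $T$-eigenfunction whose character $\chi$ is nontrivial on $A$. On such a set $c_1(\chi)=0$. By Mayer--Vietoris, the equivariant cohomology of the complement vanishes after localizing at $\fp$. Thus the Gysin map
\[\Hbb_T(X_\alpha^A)_\fp\to\Hbb_T(X_\alpha)_\fp\]
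is an isomorphism, and it preserves excess.

The eigenspaces of $A$ in $V_n$ are mutually orthogonal split forms. Each component of $X_\alpha^A$ is a product of varieties $X_\gamma$, one for each eigenspace.

If $J\not\subseteq\fp$, then $A$ acts differently on two of the hyperbolic planes, so every eigenspace has dimension less than $n$. By induction, the motive of each factor is split into Tate motives by classes that lift equivariantly. The same then holds for the product. The Leray--Hirsch argument, applied one cell of $(\PP^\ell)^b$ at a time, shows that $\Hbb_T(X_\alpha^A)$ is free over $\Lambda[\tau]$.

If $\fp=0$, the eigenspaces are the $b$ planes and, for odd $n$, the remaining line. The components then correspond to the $\Sigma_\alpha$-orbits of assignments $\pi$. If exactly $k$ dominoes hold labels from different blocks, the component is $\Gm^k$. By Section \ref{we1}, its equivariant cohomology is free with $\binom kd$ generators of excess $d$. This is also the number of sets $D$ of size $d$ that make the orbit admissible.
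\end{proof}

\begin{proof}[Proof of Lemma \ref{support}]
Begin with $j=b$. Let $N'^{(d)}$ be the span, in the equivariant \'etale cohomology of $X_{1^n}$, of all the $\hat f_\sigma$ with $d_\sigma\le d$ and $d_\sigma\equiv d\pmod2$. Each of these comes from a motivic class of excess $d$, namely $f_\sigma$ times a power of $\tau$. By Lemma \ref{localize} for $1^n$ and $\fp=0$, the image of all classes of excess $d$ has the same rank over $\Lambda$ as $N'^{(d)}$. Since $N'^{(d)}$ is a direct summand of a free module, it is that entire image. Pulling back from $X_\alpha$, we get
\[\psi(H_b^{(d)})\subseteq N'^{(d)}\cap E_b=N_b^{(d)}.\]

Now let $J\not\subseteq\fp$. Setting $\tau=1$ in $\Hbb_T(X_\alpha)$ gives $E_b$. So by Lemma \ref{localize}, $\psi$ maps $(H_b^{(d)})_\fp$ isomorphically onto a direct summand of $(E_b)_\fp$. This summand lies in $(N_b^{(d)})_\fp$, and the case $\fp=0$ shows that it has the same rank. Hence the two are equal.

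Suppose $\psi:(H_j^{(d)})_\fp\cong(N_j^{(d)})_\fp$ for all $d$, with $j\ge3$. Then $u$ is injective on these modules, and \eqref{gysin} gives the same isomorphisms for $j-1$. So they hold for all $j$.

For $2\le j<b$, the kernel of $\Lambda\to\Lambda_j$ is a prime that does not contain $s_1+s_2$. Localizing there shows that the image of $H_j^{(d)}$ in the free $\Lambda_j$-module $E_j/N_j^{(d)}$ is torsion, and so zero. Finally, $\cK_j^{(d)}$ and $\cQ_j^{(d)}$ vanish at every prime not containing $J$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{shift}]
Note that $u\in J$. Suppose first that $\cQ_j^{(d)}\ne0$. By Lemma \ref{support}, there is a $v\in N_j^{(d)}$ outside $\psi(H_j^{(d)})$ such that $uv=\psi(z)$ for some $z\in H_j^{(d)}$. Then $\res z\in\cK_{j-1}^{(d)}$. If $\res z$ were zero, \eqref{gysin} would give $z=uz'$, and then $\psi(z')=v$. So $\res z\ne0$.

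Suppose instead that $\cQ_j^{(d)}=0$ and $\cK_j^{(d-1)}\ne0$. Choose a nonzero $z\in\cK_j^{(d-1)}$ with $uz=0$, and write $z=\partial z'$. Since $H_j^{(d)}\to N_j^{(d)}\to N_{j-1}^{(d)}$ is onto, there is a $z''$ with $\psi(\res z'')=\psi(z')$. Then $z'-\res z''$ lies in $\cK_{j-1}^{(d)}$, and it is nonzero because $\partial$ sends it to $z$.
\end{proof}

The theorem now follows by comparing the two ends of the chain of tori.

\begin{proof}[Proof of Theorem \ref{equivariant}]
Call $d$ \textbf{bad} for $j$ if $\cQ_j^{(d)}\ne0$ or $\cK_j^{(d-1)}\ne0$. We claim that every bad $d$ satisfies
\begin{equation}\label{window}
1\le d\le b-2.
\end{equation}
There are no classes of negative excess. Also $\cQ_j^{(0)}=0$, because an invariant polynomial in the $y_i$ alone is a polynomial in the Chern classes of the bundles $U_i$. This gives the lower bound. Since $\psi$ is an isomorphism in large weight, Lemma \ref{range} shows that $\cK_j^{(d-1)}$ and $\cQ_j^{(d)}$ both vanish for $d\ge b-1$. This gives the upper bound.

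If $b\le2$, then \eqref{window} allows no bad values. Let $b\ge3$, and suppose $d$ is bad for $j=b$. By Lemma \ref{shift}, $d+1$ is bad for $b-1$, and continuing in this way, $d+b-2$ is bad for $2$. But $d+b-2\ge b-1$, which contradicts \eqref{window}. Hence $\psi:H_b^{(d)}\to N_b^{(d)}$ is always an isomorphism.

Under these isomorphisms, $\tau$ is the inclusion $N_b^{(d)}\subseteq N_b^{(d+2)}$. This gives freeness over $\Lambda[\tau]$. In particular $s_1,\dots,s_b$ is a regular sequence on $\Hbb_T(X_\alpha)$. The Gysin sequences for the coordinate subtori then show that $\Hbb(X_\alpha)$ is free over $\Zt[\tau]$ on the same classes.

These classes define a map $M(X_\alpha)\to\bigoplus\Zt(w_\sigma)[p_\sigma]$ whose cone has no cohomology. By Lemma \ref{tate}, the cone lies in the thick subcategory generated by the Tate motives. Having no maps to their shifts, it has no maps to itself, and so it is zero.
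\end{proof}

\subsection{Remark}\label{anybasis}
The proof of Lemma \ref{support} also showed that, for any $\alpha$, the image of $\psi$ in excess $d$ for the frame variety is $N'^{(d)}$. As $\psi$ is injective, the full set of $n!$ classes $f_\sigma$ is a basis of $\Hbb(X_{1^n})$. By injectivity again, the basis of $\Hbb(X_\alpha)$ pulls back to the $f_\sigma$ with $\sigma\in\cI_\alpha$.

\section{Arbitrary fields}\label{fields}

Now let $F$ be any field of characteristic not 2, with algebraic closure $\bar F$. We use a standard fact about Tate motives (compare \cite{Le}).

\begin{lem}\label{conservative}
In the thick subcategory generated by the motives $\Zt(w)$, a map is an isomorphism if it becomes one over $\bar F$.
\end{lem}

\begin{proof}
The group $\Hom(\Zt(w),\Zt(w')[i])$ vanishes for $w'<w$. For $w'=w$ it is $\Zt$ when $i=0$ and zero otherwise. Hence every object has a finite functorial filtration by weight, whose quotient in weight $w$ is a finite sum of shifts of $\Zt(w)$. If an object is nonzero and $w$ is its lowest weight, then its cohomology in weight $w$ is that of this quotient. This is nonzero over $F$ and over $\bar F$. Apply this to the cone of the map.
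\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
The classes $f_\sigma$ on the frame variety are defined over $F$. They give a map
\[M(X_{1^n})\to\bigoplus_\sigma\Zt(w_\sigma)[p_\sigma],\]
which is an isomorphism by Remark \ref{anybasis} and Lemmas \ref{tate} and \ref{conservative}. Restricting its inverse to some of the summands, we obtain
\[\gamma:\bigoplus_{\sigma\in\cI_\alpha}\Zt(w_\sigma)[p_\sigma]\to M(X_{1^n})\to M(X_\alpha).\]
On cohomology, $\gamma^*$ pulls a class back to the frame variety and records its coordinates on the $f_\sigma$ with $\sigma\in\cI_\alpha$. By Remark \ref{anybasis}, $\gamma$ is an isomorphism over $\bar F$, and so it is one over $F$. Corollary \ref{macdonald} identifies the bidegrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
Since $\gamma$ is an isomorphism, $\Hbb(X_\alpha)$ is a direct summand of the free $\M$-module $\Hbb(X_{1^n})$. The element $\tau$ is not a zero divisor in $\M$. So a class lies in this summand as soon as its product with some power of $\tau$ does.

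By Lemma \ref{etale}, this applies to every $\Sigma_\alpha$-invariant polynomial in the $x_i$ and $y_i$. In particular the $f_\sigma$ with $\sigma\in\cI_\alpha$ lie in $\Hbb(X_\alpha)$, and $\gamma^*$ shows that they are a basis.

Finally, $\Hbb(X_{1^n})$ embeds in its localization at $\tau$. Lemma \ref{etale} computes this localization, since the total Stiefel--Whitney class of $V_n$ is $(1+\rho)^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{garsiahaiman}]
The ring $\Hbb(X_{1^n})\otimes_\M\Zt$ has basis $\{f_\sigma\}$ and does not change when we extend $F$. So we may assume $F=\bar F$. This ring is a quotient of $\Zt[x,y]/(x_i^2)$, and so is $R_{\Zt}$.

Suppose a bihomogeneous multilinear polynomial $f$ of $x$-degree $d$ vanishes in the first ring. Then $f$ is a multiple of $\tau$ in $\Hbb(X_{1^n})$, so $\hat f$ is a combination in $C$ of classes $\hat f_\sigma$ with $d_\sigma<d$. By \eqref{pairing}, $\varepsilon(ff')=0$ for every multilinear $f'$ of $x$-degree $b-d$. The same holds trivially for all other monomials $f'$. Thus $f$ vanishes in $R_{\Zt}$.

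We therefore have a surjection $\Hbb(X_{1^n})\otimes_\M\Zt\to R_{\Zt}$, and it is injective by Proposition \ref{basis}$(iii)$. The statement about $X_\alpha$ follows from Theorem \ref{ring}, because $\Hbb(X_\alpha)$ is a direct summand.
\end{proof}

\subsection{Remark}
Over an algebraically closed field, the cone of $\tau$ computes Zariski cohomology with coefficients in the Bloch--Ogus sheaves $\mathcal H^w$ \cite{V2}. So Theorem \ref{garsiahaiman} says that
\[\bigoplus_{i,j}H^i_{\mathrm{Zar}}(X_{1^n},\mathcal H^{i+j})\cong R_{\Zt},\]
where $i$ is the $y$-degree and $j$ is the $x$-degree. The mod 2 Chow ring and the unramified cohomology are the two edges of the Garsia--Haiman ring.

\section{Equivariant Grassmannians}\label{real}

Let $\R^{n,b}$ be the $n$-dimensional representation of $C_2$ containing $b$ copies of the sign representation, and let $\Fl_\alpha(\R^{n,b})$ be its manifold of orthogonal decompositions of type $\alpha$. Write $\M_2$ for the $RO(C_2)$-graded cohomology of a point with constant $\Zt$ coefficients. As before, $b=\lfloor n/2\rfloor$.

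\begin{cor}
The $RO(C_2)$-graded cohomology of $\Fl_\alpha(\R^{n,b})$ is free over $\M_2$, and realization carries a basis of $\Hbb(X_\alpha)$ over the field $\R$ to a basis of it. The number of generators in bidegree $(p,w)$ is the coefficient of $q^{p-w}t^{2w-p}$ in $\tilde H_{n,\alpha}(q,t)$.
\end{cor}

\begin{proof}
The form is positive definite on the real subspace $W=\R^a\oplus i\R^b$ of $V_n\otimes\C$, and complex conjugation acts on $W$ as on $\R^{n,b}$. The polar decomposition retracts $X_\alpha(\C)$ equivariantly onto $\Fl_\alpha(W)$; compare \cite[Section 9]{Du}.

Motives over $\R$ are modules over the motivic cohomology spectrum \cite{RO}. Equivariant Betti realization is monoidal, and it takes this spectrum to the Bredon cohomology spectrum \cite{HO}. It therefore turns the splitting of Theorem \ref{additive} into a splitting by representation spheres of the same bidegrees.
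\end{proof}

\subsection{Example}
From Example \ref{ex22} and the formula for $\tilde H_{n,\alpha}$, we have
\begin{align*}
\tilde H_{4,(2,2)}&=1+t+q+t^2+qt+q^2,\\
\tilde H_{5,(2,3)}&=1+t+q+t^2+2qt+2q^2+q^2t+q^3.
\end{align*}
These are the answers for $\Gr_2(\R^{4,2})$ and $\Gr_2(\R^{5,2})$ that Hogle \cite{Ho1} found by comparing Schubert cell structures. Table \ref{chart} is also the rank chart of $\Gr_3(\R^{6,3})$, a case treated with computer assistance in \cite{Ho2}.

\subsection{Warning}
One cannot simply run this argument backwards. The tensor product of the cones of $\rho$ and $\tau$ is a nonzero motive over $\R$, built from Tate motives, whose equivariant realization is zero. So a computation of Bredon cohomology does not by itself rule out the torsion that we excluded in Section \ref{torsion}.

\begin{thebibliography}{MVW}

\bibitem[AG]{AG} S.~Assaf and A.~Garsia, \emph{A kicking basis for the two-column Garsia--Haiman modules}, arXiv:0905.2333.

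\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015).

\bibitem[Du]{Du} D.~Dugger, \emph{Bigraded cohomology of $\mathbb Z/2$-equivariant Grassmannians}, Geom. Topol. 19 (2015).

\bibitem[DI]{DI} D.~Dugger and D.~Isaksen, \emph{The Hopf condition for bilinear forms over arbitrary fields}, Ann. of Math. 165 (2007).

\bibitem[EKV]{EKV} H.~Esnault, B.~Kahn and E.~Viehweg, \emph{Coverings with odd ramification and Stiefel--Whitney classes}, J. Reine Angew. Math. 441 (1993).

\bibitem[GH]{GH} A.~Garsia and M.~Haiman, \emph{Some natural bigraded $S_n$-modules and $q,t$-Kostka coefficients}, Electron. J. Combin. 3 (1996).

\bibitem[GP]{GP} A.~Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. 94 (1992).

\bibitem[HHL]{HHL} J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. 18 (2005).

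\bibitem[Ha]{Ha} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[HN]{HN} M.~Harada and M.~Nakada, \emph{The motivic cohomology of $BSO_n$}, arXiv:1704.04903.

\bibitem[HO]{HO} J.~Heller and K.~Ormsby, \emph{Galois equivariance and stable motivic homotopy theory}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[Ho1]{Ho1} E.~Hogle, \emph{$RO(C_2)$-graded cohomology of equivariant Grassmannian manifolds}, arXiv:1806.01537.

\bibitem[Ho2]{Ho2} E.~Hogle, \emph{Bigraded Poincar\'e polynomials and the equivariant cohomology of $\mathrm{Rep}(C_2)$-complexes}, arXiv:2410.01117.

\bibitem[HM]{HM} E.~Hogle and C.~May, \emph{The freeness theorem for equivariant cohomology of $\mathrm{Rep}(C_2)$-complexes}, Topology Appl. 285 (2020).

\bibitem[Kr]{Kr} W.~Kronholm, \emph{A freeness theorem for $RO(\mathbb Z/2)$-graded cohomology}, Topology Appl. 157 (2010).

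\bibitem[Le]{Le} M.~Levine, \emph{Tate motives and the vanishing conjectures for algebraic $K$-theory}, in Algebraic $K$-theory and Algebraic Topology, Kluwer, 1993.

\bibitem[MVW]{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture Notes on Motivic Cohomology}, Clay Math. Monographs 2, 2006.

\bibitem[MRV]{MRV} L.~A.~Molina Rojas and A.~Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, arXiv:math/0505560.

\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).

\bibitem[R\O]{RO} O.~R\"ondigs and P.~A.~\O stv\ae r, \emph{Modules over motivic cohomology}, Adv. Math. 219 (2008).

\bibitem[ST]{ST} M.~Schlichting and G.~S.~Tripathi, \emph{Geometric models for higher Grothendieck--Witt groups in $\mathbb A^1$-homotopy theory}, arXiv:1309.5818.

\bibitem[V1]{V1} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES 98 (2003).

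\bibitem[V2]{V2} V.~Voevodsky, \emph{Motivic cohomology with $\mathbb Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

\bibitem[Ya]{Ya} N.~Yagita, \emph{Coniveau filtration of cohomology of groups}, Proc. Lond. Math. Soc. 101 (2010).

\end{thebibliography}

\end{document}
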